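# Pseudoeffective sheaves of degree zero in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a normal projective variety over an algebraically closed field $k$ of characteristic $p>0$. We prove that a strongly polystable reflexive sheaf of degree zero on $X$ is pseudoeffective if and only if one of its symmetric powers contains a non-zero subsheaf whose Frobenius pull backs form a bounded family (see Theorem 0.1). This gives the Höring–Peternell flatness theorem in positive characteristic, in every rank and with arbitrary normal singularities. Over $\overline{\mathbb F}_p$ it follows that such a sheaf is pseudoeffective only if some symmetric power has a section. The main step is a description of the pseudoeffective weights of a principal bundle (see Theorem 5.6).

## 0. Introduction

Let $X$ be a normal projective variety over an algebraically closed field $k$. Let $H$ be a very ample divisor and set $A=\mathcal O_X(H)$. A reflexive sheaf $W$ on $X$ is called *pseudoeffective* if for every $\epsilon>0$ there are integers $m>0$ and $0\le a\le \epsilon m$ such that $S^mW\otimes A^a$ has a non-zero section. Here and below, tensor operations and pull backs are followed by taking the reflexive hull. For a vector bundle this condition means that $\mathcal O_{\mathbb P(W)}(1)$ is pseudoeffective.

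For stable sheaves of degree zero over $\mathbb C$ the condition is very restrictive. Assume that $X$ is smooth in codimension two and that all the symmetric powers of $W$ are stable. A. Höring and Th. Peternell proved that if $W$ is pseudoeffective then $c_1(W)^2$ and $c_2(W)$ have degree zero (see [HP], Theorem 1.1). Their theorem extends results of N. Nakayama [Na] and S. Druel [Dr] in small rank. It was the last step in the proof of the Beauville–Bogomolov decomposition for singular varieties. Recently A. Langer weakened the assumption to stability of $S^2W$ and applied his method to reductions modulo $p$ (see [La4]).

Now assume that $\operatorname{char}k=p>0$ and let $F$ be the absolute Frobenius morphism. The above statement has to be changed, since in rank at least two $S^pW$ contains $F^*W$ and is never stable. The proofs do not carry over either, as they use complete reducibility of representations and restriction of stable sheaves to curves.

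The aim of this paper is to prove the theorem in positive characteristic. We call $W$ *strongly polystable* if $(F^e)^*W$ is slope polystable for all large $e$. We call $W$ *flat* if the sheaves $(F^e)^*W$, $e\ge0$, form a bounded family. On a smooth variety the flat sheaves are exactly the numerically flat vector bundles (see [La3], Theorem 4.1 and Proposition 5.1).

**Theorem 0.1.** *Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. Let $W$ be a strongly polystable reflexive sheaf of degree zero on $X$. Then $W$ is pseudoeffective if and only if $S^mW$ contains a non-zero flat subsheaf for some $m>0$.*

There is no assumption on $p$, on the rank or on the singularities. The theorem has two consequences. In the first one the restricted holonomy group is the connected reductive group defined in Section 3.

**Corollary 0.2.** *Let $W$ be as in Theorem 0.1 and assume that it is pseudoeffective. If its restricted holonomy group is almost simple, then $W$ is flat or $H^0(X,S^mW)\ne0$ for some $m>0$. If this group is $\operatorname{SL}(V)$ or $\operatorname{Sp}(V)$ in its standard representation, then $W$ is flat.*

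The last assertion is the analogue of the Höring–Peternell theorem. For example, if the tangent bundle of a smooth $n$-fold is strongly stable of degree zero with one of these two groups, and $c_2H^{n-2}\neq0$, then neither the tangent nor the cotangent bundle is pseudoeffective.

**Corollary 0.3.** *Let $k=\overline{\mathbb F}_p$ and let $W$ be as in Theorem 0.1. Then $W$ is pseudoeffective if and only if $H^0(X,S^mW)\ne0$ for some $m>0$.*

This fails over every other algebraically closed field, already for line bundles on an elliptic curve. For sheaves that are not strongly polystable we obtain only a necessary condition (see Corollary 6.2).

The proof takes place on the flag bundle of the holonomy reduction of $W$. Every proper subvariety of its generic fibre has positive height. We deduce from this that sections of almost zero degree have small order at all points of the generic fibre. The trace of Frobenius then turns one such section into a base point free linear system. Finally, tensor operations move the corresponding weight to one for which flatness can be checked.

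Several ingredients are adapted from earlier work. Holonomy groups of stable bundles were studied in [BK] and, in positive characteristic, in [BPS]. Their use for this problem, together with positivity on proper subvarieties, appears over $\mathbb C$ in [Dr], [HP] and [La4]. Computing heights by Chow forms is the method of [CH] and [Bo]. Our estimate of orders is modelled on Faltings' product theorem [Fa]. The combination of Frobenius with Castelnuovo–Mumford regularity comes from [Ke] and [Mu].

The paper is organized as follows. Section 1 collects the known results that we use. In Section 2 we give a criterion for flatness and in Section 3 we construct the holonomy reduction. Section 4 contains the estimate of orders. In Section 5 we determine the pseudoeffective weights. The results stated above are proved in Section 6.

*Notation.*

From now on $\operatorname{char}k=p>0$, $n=\dim X\geq1$ and $K=k(X)$. We always write $q=p^e$. Degrees and slopes are computed with respect to $H$.

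We call an open subset of $X$ *big* if it contains all the points of codimension one. A *rational* vector bundle or principal bundle is a bundle on a smooth big open subset, which we are free to shrink. We identify a rational vector bundle with its reflexive extension to $X$. It is *generically generated* if its global sections span its generic fibre. Modules over group schemes are finite dimensional.

## 1. Preliminaries

*1.1.* A sheaf is *strongly semistable* (*strongly stable*) if all its Frobenius pull backs are slope semistable (slope stable). We use the following facts about rational vector bundles.

1. Tensor products and symmetric powers of strongly semistable bundles are strongly semistable ([RR], Theorem 3.23; see [La2], Theorem 2.7).
2. Pull back by a finite separable morphism preserves semistability (see [La2], Lemma 2.9).
3. For every $W$ and large $e$, the Harder–Narasimhan factors of $(F^e)^*W$ are strongly semistable ([La1], Theorem 2.7; [La2], Theorem 5.1).

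*1.2.* Let $Z$ be a smooth variety and $z\in Z$ a point, not necessarily closed. Let $\partial^{(I)}$ be the divided power derivatives in étale coordinates near $z$. Since $k$ is perfect, a function $f$ lies in $\mathfrak m_z^t$ if and only if $\partial^{(I)}f\in\mathfrak m_z$ for all $|I|<t$. Hence the order of a non-zero function is upper semicontinuous and bounded, and $\partial^{(I)}$ lowers it by at most $|I|$.

We also need two standard properties of Frobenius.

1. *If $f\notin\mathfrak m_z^q$, then the trace $F^e_*\omega_Z\to\omega_Z$ maps $F^e_*(f\omega_Z)$ onto $\omega_Z$ at $z$.* Indeed, $f$ is part of a basis of the free module $F^e_*\mathcal O_{Z,z}$, and every linear form on this module is a multiple of the trace.
2. *Let $\mathcal G$ be a coherent sheaf and $D$ a very ample line bundle on a projective variety of dimension $N$. If $c_e-Nq\to\infty$, then $F^e_*(\mathcal G\otimes D^{c_e})$ is globally generated for large $e$.* Indeed, it is $0$-regular by Serre's vanishing theorem.

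*1.3.* For a module $V$ we denote by $V^{(e)}\subset S^qV$ the span of the $q$-th powers. For a principal bundle $E$ we have $E(V^{(e)})=(F^e)^*E(V)$.

Let $G$ be a connected reductive group. We follow the conventions of [Ja]. So $T\subset B$ are a maximal torus and the negative Borel subgroup, and $U^+$ is the unipotent radical of the positive one. A dominant weight $\lambda$ defines a globally generated line bundle $L_\lambda$ on $G/B$ with module of sections $H^0(\lambda)$. We fix a Euclidean norm on $X^*(T)_{\mathbb R}$ invariant under the Weyl group.

For dominant weights the higher cohomology of $L_\lambda$ vanishes and the multiplication
$$H^0(\lambda)\otimes H^0(\mu)\to H^0(\lambda+\mu)\tag{1.3.1}$$
is surjective (see [Ja], II, 4.5 and 14.20).

Let $I$ be a set of simple roots forming a union of connected components of the Dynkin diagram, and let $J$ be its complement. Then $G/B=Z_I\times Z_J$, where $Z_I$ is the flag variety of the simple factors in $I$. A weight orthogonal to the coroots of $J$ defines a line bundle on $Z_I$. We have $\omega_{Z_I}=L_{-2\rho_I}$, where $2\rho_I$ is the sum of the positive roots spanned by $I$. If $J$ is empty we write $2\rho$.

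Since $Z_I$ is Frobenius split (see [MR]), the trace of the relative Frobenius morphism gives a $G$-equivariant surjection
$$H^0\big(q\mu+2(q-1)\rho_I\big)\to H^0(\mu)^{(e)}\tag{1.3.2}$$
for every dominant $\mu$ orthogonal to the coroots of $J$.

**Lemma 1.4.** *Let $\lambda$ be a dominant weight, $\alpha$ a simple root and $j$ an integer with $0\le j\le\langle\lambda,\alpha^\vee\rangle$. Then there is a non-zero $G$-map $H^0(\lambda)\otimes H^0(\lambda)\to H^0(2\lambda-j\alpha)$.*

*Proof.* Let $V(\lambda)=H^0(-w_0\lambda)^*$ be the Weyl module. As $-w_0$ permutes the simple roots, it is enough to find a non-zero map $V(2\lambda-j\alpha)\to V(\lambda)^{\otimes2}$. This amounts to a non-zero $U^+$-invariant vector of weight $2\lambda-j\alpha$ in $V(\lambda)^{\otimes 2}$.

Over $\mathbb Q$, apply the Clebsch–Gordan formula to the $\alpha$-string through the highest weight. It gives a vector of this weight killed by the root vector of $\alpha$. The other simple root vectors kill it for weight reasons. A primitive integral multiple of this vector reduces modulo $p$ to the required one, Q.E.D.

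## 2. Flat bundles

For a rational vector bundle $W$ let $a(W)$ be the least integer $a\ge0$ such that $W\otimes A^a$ is generically generated. Since $a(F^*W)\le p\,a(W)$, the limit
$$\tau(W)=\lim_{e\to\infty}\frac{a((F^e)^*W)}{q}$$
exists. We have $\tau(W)\le a(W)$ and $\tau(F^*W)=p\,\tau(W)$. Both $a$ and $\tau$ are subadditive on tensor products and do not increase on passing to a quotient.

**Lemma 2.1.** *If $\tau(W)<1$, then $W\otimes\omega_X\otimes A^{n+1}$ is generically generated. If $\tau(W)=0$ and $\deg W=0$, then it is generated by global sections on a big open subset.*

*Proof.* Set $r=\operatorname{rk}W$ and $a_e=a((F^e)^*W)$. Choose an injection $\varphi\colon (A^{-a_e})^{\oplus r}\to(F^e)^*W$. Together with the trace it gives maps
$$F^e_*\big(\omega_X\otimes A^{q(n+1)-a_e}\big)^{\oplus r}\to W\otimes F^e_*\omega_X\otimes A^{n+1}\to W\otimes\omega_X\otimes A^{n+1}$$
on a big open subset. The composition is generically surjective. If $\tau(W)<1$, then the source is globally generated for large $e$ by 1.2(2). This proves the first assertion.

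If $\deg W=0$, then the divisor of $\det\varphi$ has degree $ra_eH^n$. If also $\tau(W)=0$, this degree is less than $q$ for large $e$. At a point of codimension one with uniformizer $t$, the image of $\varphi$ then contains $t^{q-1}(F^e)^*W$. By 1.2(1) the composition is surjective at this point, Q.E.D.

**Proposition 2.2.**

1. *$W$ is flat if and only if $\deg W=0$ and $\tau(W)=0$. The number $a(W)$ is bounded on the class of all flat bundles.*
2. *Flatness is preserved by direct sums, tensor products and duals, and by passing to subsheaves and quotients of degree zero.*
3. *If $f\colon X'\to X$ is a finite separable covering by a normal variety and $f^*W$ is flat, then $W$ is flat.*

*Proof.* If $W$ is flat, then the degrees, the maximal slopes and the numbers $a((F^e)^*W)$ are bounded. So $W$ is strongly semistable of degree zero and $\tau(W)=0$.

Conversely, assume that $\deg W=\tau(W)=0$. The same then holds for every $W_e=(F^e)^*W$. By Lemma 2.1 and a dimension count, $r+1$ general sections generate $W_e\otimes\omega_X\otimes A^{n+1}$ outside codimension two. So $W_e$ is the reflexive hull of a torsion free quotient of degree zero of the fixed sheaf $(\omega_X^*\otimes A^{-n-1})^{\oplus (r+1)}$. These quotients form a bounded family by Grothendieck's lemma (see [HL], Lemma 1.7.9), and so do their hulls. The uniform bound on $a(W)$ follows from Lemma 2.1 by embedding $\omega_X$ into a power of $A$.

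Duals of a bounded family form a bounded family. Sums, tensor products and quotients are covered by (1). Subsheaves of degree zero are dual to quotients of $W^*$ of degree zero. This proves (2).

For (3), suppose that $f^*((F^e)^*W\otimes A^a)$ is generically generated. Pushing forward and using the trace of $f$, we get a generically surjective map from a sum of copies of $f_*\mathcal O_{X'}$ to $(F^e)^*W\otimes A^a$. Hence $a((F^e)^*W)\le a+a(f_*\mathcal O_{X'})$ and (1) applies, Q.E.D.

**Lemma 2.3.** *A rational line bundle $M$ algebraically equivalent to zero is flat.*

*Proof.* By Proposition 2.2(2) we can assume that $M=\mathcal O(Z_c-Z_{c'})$. Here $c,c'$ are points of a smooth projective curve $C$ of genus $g$, and $Z$ is an effective divisor on $X\times C$ containing no fibre over $C$. For every $j$ the divisor $j(c-c')+gc'$ on $C$ is linearly equivalent to an effective one. So $M^j\otimes\mathcal O(gZ_{c'})$ has a non-zero section, and $a(M^j)$ is bounded, Q.E.D.

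## 3. Holonomy

**Definition 3.1.** Let $G$ be an affine group scheme of finite type over $k$. A rational $G$-bundle $E$ is *minimal* if the following holds for every $G$-module $V$. The bundle $E(V)$ is semistable of degree zero, and each of its subsheaves of degree zero agrees on a big open subset with $E(V')$ for some submodule $V'\subset V$.

*3.2.* Consider strongly semistable rational vector bundles of degree zero. A map between two of them has constant rank on a big open subset, and its kernel and cokernel are of the same kind. By 1.1(1) they form a Tannakian category over $k$, with the generic fibre as a fibre functor over $K$. The subobjects are the subsheaves of degree zero.

Let $W$ be an object. As $k$ is algebraically closed, the Tannakian subcategory generated by $W$ is neutral (see [De], Corollaire 6.20). So it is the category of modules over a closed subgroup scheme $G\subset\operatorname{GL}(V)$, with $V$ corresponding to $W$. We call $G$ the *holonomy group* of $W$.

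The stalk at a point $x\in X$ of codimension at most one is a fibre functor. It defines a $G$-torsor over $\mathcal O_{X,x}$ inside the frame bundle of $W$. This torsor is flat over $\mathcal O_{X,x}$, so it is the closure of its generic fibre. Hence the closure of the generic torsor is a $G$-bundle $E$ over a big open subset. It induces the above equivalence of categories. In particular, $E$ is minimal and $E(V)=W$.

**Proposition 3.3.** *Let $W$ be strongly polystable of degree zero. For large $e$ the holonomy group $G\subset\operatorname{GL}(V)$ of $(F^e)^*W$ is smooth and $G^\circ$ is reductive. Moreover, there is a finite Galois covering $f\colon X'\to X$ by a normal variety, étale over a big open subset, and a rational $G^\circ$-bundle $E'$ on $X'$, minimal with respect to $f^*H$, such that $E'(V)=f^*(F^e)^*W$.*

We call $G^\circ$, for any such $e$, the *restricted holonomy group* of $W$.

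*Proof.* The group $G$ is the quotient of the holonomy group of $W$ by its $e$-th Frobenius kernel. So it is smooth for large $e$. Since $(F^e)^*W$ is polystable, the faithful module $V$ is semisimple and $G^\circ$ is reductive.

Let $E$ be the $G$-bundle from 3.2 and set $\Gamma=G/G^\circ$. Then $E/G^\circ$ is an étale $\Gamma$-covering of a big open subset. It is connected, because its ring of functions is $k[\Gamma]^G=k$, where $k[\Gamma]$ is the algebra of functions on $\Gamma$. Let $X'$ be the normalization of $X$ in this covering and let $E'$ be the bundle $E\to E/G^\circ$.

For a $G^\circ$-module $M$ we have $f_*E'(M)=E(\operatorname{ind}_{G^\circ}^GM)$. The bundle $E'(M)$ is a direct summand of $f^*f_*E'(M)$, so it is semistable of degree zero by 1.1(2).

Let $\mathcal L\subset E'(M)$ have degree zero. Then $f_*\mathcal L$ has degree zero, so it comes from a submodule of $\operatorname{ind}_{G^\circ}^GM$. This submodule is stable under multiplication by $k[\Gamma]$. It is therefore induced from a submodule $M'\subset M$, and $\mathcal L=E'(M')$, Q.E.D.

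From now until the end of Section 5, *$G$ is connected reductive and $E$ is a minimal rational $G$-bundle.* We say that a $G$-module $V$ is *flat* if $E(V)$ is flat.

**Proposition 3.4.** *There is a smooth connected normal subgroup $G_0\subset G$ such that a $G$-module is flat if and only if $G_0$ acts trivially on it.*

*Proof.* By Proposition 2.2(2) the flat modules form a Tannakian subcategory closed under subquotients. So they are the modules over $G/N$ for some normal subgroup scheme $N$. Set $G_0=(N_{\mathrm{red}})^\circ$. We need to show that if $G_0$ acts trivially on $V$, then $\tau(E(V))=0$.

The image of $N$ in $\operatorname{GL}(V)$ is finite. Replacing $V$ by a Frobenius twist, we can assume that this image is étale. It is then central in the image of $G$, and hence diagonalizable of some order $l$ prime to $p$. Passing to a direct summand of $V$, we can assume that $N$ acts by a character.

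If $q\equiv1\pmod l$, then $N$ acts trivially on $V^{(e)}\otimes V^*$, so this module is flat. Since $V^{(e)}$ is a quotient of $V^{(e)}\otimes V^*\otimes V$, we have
$$a((F^e)^*E(V))\le a\big(E(V^{(e)}\otimes V^*)\big)+a(E(V)).$$
For these $q$ the right hand side is bounded by Proposition 2.2(1), Q.E.D.

## 4. Orders of sections on the flag bundle

*4.1.* Let $U$ be a smooth big open subset on which $E$ is defined. Let $\pi\colon Y=E/B\to U$ be the flag bundle, $d$ its relative dimension and $Y_K$ its generic fibre. We write $A$ also for $\pi^*A$. A weight $\lambda$ gives a line bundle $L_\lambda$ on $Y$ with $\pi_*L_\lambda=E(H^0(\lambda))$.

Fix a very ample line bundle $D=L_\kappa\otimes A^c$ on $Y$ such that $T_Y\otimes D$ is globally generated. Here $c>0$ and $\kappa$ is a positive multiple of $2\rho$.

For a cycle $Z$ of codimension $i$ on $Y$ and line bundles $M_0,\dots,M_{d-i}$ we set
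$$(M_0\cdots M_{d-i}\cdot Z)=\deg\pi_*\big(c_1(M_0)\cdots c_1(M_{d-i})\cap Z\big).$$
This is a well defined integer, since $\pi$ is proper and $\operatorname{Cl}U=\operatorname{Cl}X$.

A closed subvariety of $Y$ is *horizontal* if it dominates $U$, and *vertical* otherwise. If $Z$ is vertical and the $M_j$ are nef on the fibres, then the above number is non-negative. Indeed, it vanishes unless $\pi(Z)$ is a divisor. In that case it is the product of $\deg\pi(Z)$ and an intersection number on a fibre.

For all weights $\lambda_0,\dots,\lambda_d$ we have
$$(L_{\lambda_0}\cdots L_{\lambda_d}\cdot Y)=0.\tag{4.1.1}$$
To see this, let $C\subset U$ be a general complete intersection curve and let $\lambda$ be dominant. The bundles $E(H^0(j\lambda))$ have degree zero, so
$$\chi(\pi^{-1}C,L_{j\lambda})=\chi\big(C,E(H^0(j\lambda))\big)=O(j^d).$$
Thus $(L_\lambda^{d+1}\cdot Y)=0$ for all dominant $\lambda$, and (4.1.1) follows by polarization.

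**Lemma 4.2.** *Let $Z\subsetneq Y$ be a horizontal subvariety of relative dimension $\delta$. Then $(L_\kappa^{\delta+1}\cdot Z)\ge1$.*

*Proof.* Set $V=H^0(\kappa)$. Let $Q$ be the product over $U$ of $\delta+1$ copies of the bundle of lines in $E(V)$, with tautological classes $h_0,\dots,h_\delta$. Let $\Sigma\subset Z\times_UQ$ consist of the tuples $(z,\sigma_0,\dots,\sigma_\delta)$ with $\sigma_j(z)=0$ for all $j$. It is a product of projective bundles over $Z$, and its class is
$$\prod_{j=0}^\delta\big(c_1(L_\kappa)+h_j\big)\cap[Z\times_UQ].$$

Let $l$ be the degree of $Z_K$ with respect to $L_\kappa$. Let $M$ be the line bundle on $U$ with class $\pi_*(c_1(L_\kappa)^{\delta+1}\cap Z)$. The push forward of $\Sigma$ to $Q$ is an effective divisor of class $l(h_0+\dots+h_\delta)+c_1(M)$. Its equation, the Chow form of $Z$, is a non-zero map
$$M^{-1}\to E\big((S^lV^*)^{\otimes(\delta+1)}\big).$$
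The target is semistable of degree zero, so $\deg M\ge0$.

Suppose that $\deg M=0$. By minimality the image of this map comes from a $G$-stable line. Trivialize $E$ over $\overline K$. Then the set of $(\delta+1)$-tuples of hyperplanes having a common point on $Z_{\overline K}$ is $G$-stable. A point lies on $Z_{\overline K}$ if and only if all the tuples of hyperplanes through it belong to this set. So $Z_{\overline K}$ is a non-empty proper $G$-stable subset of $(G/B)_{\overline K}$, which is impossible, Q.E.D.

Let $\lambda$ be a dominant weight, let $a\ge0$, and let $s$ be a non-zero section of $L_\lambda\otimes A^a$ on $Y$. For $0\le i\le d$ let $t_i$ be the largest order of $s$ at a point of codimension $i$ of $Y_K$. By 1.2 we have $0=t_0\le t_1\le\dots\le t_d<\infty$.

**Proposition 4.3.** *There is a constant $C$, independent of $\lambda$, $a$ and $s$, such that for $1\le i\le d$*
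$$(t_i-t_{i-1})^i\le C\,(a+t_{i-1})\,(|\lambda|+t_{i-1})^{i-1}.$$

*Proof.* Set $t=t_{i-1}$ and $u=t_i-t$. Let $M=L_\lambda\otimes A^a\otimes D^t$. Choose a point $\zeta\in Y_K$ of codimension $i$ at which $s$ has order $t_i$.

We claim that on every horizontal subvariety $Z$ of codimension less than $i$ there is a non-zero section $s_Z$ of $M|_Z$ which, if $\zeta\in Z$, lies in $\mathfrak m_{Z,\zeta}^uM$.

Let $\nu\le t$ be the order of $s$ at the generic point of $Z$. By 1.2, the $\nu$-jet of $s$ over $k$ restricts on $Z$ to a non-zero section of $S^\nu\Omega_Y\otimes L_\lambda\otimes A^a|_Z$. Its local components are the derivatives $\partial^{(I)}s$ with $|I|=\nu$, which have order at least $t_i-\nu\geq u$ at $\zeta$. By the choice of $D$, the bundle $S^\nu\Omega_Y$ is a subbundle of a sum of copies of $D^\nu$. Take a non-zero component in this sum and multiply it by a section of $D^{t-\nu}$ not vanishing on $Z$. This proves the claim.

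Now we define effective cycles $Z^0=Y,Z^1,\dots,Z^i$, where $Z^j$ has codimension $j$ and horizontal components. If $Z^{j-1}=\sum n_ZZ$, then $Z^j$ is the horizontal part of $\sum n_Z\operatorname{div}(s_Z)$. The vertical part is effective, so by 4.1
$$(M^{i-j}L_\kappa^{d+1-i}\cdot Z^j)\le(M^{i-j+1}L_\kappa^{d+1-i}\cdot Z^{j-1}).$$

For a non-zero $f\in\mathfrak m^u$ in a noetherian local domain $R$ of positive dimension, the multiplicities satisfy $e(R/f)\ge u\,e(R)$. By the associativity formula, the multiplicity of $Z^j$ at $\zeta$ is therefore at least $u$ times that of $Z^{j-1}$ (see [Ma], Theorems 14.7 and 14.9). Here we use that no vertical component contains $\zeta$. Hence the closure of $\zeta$ occurs in $Z^i$ with coefficient at least $u^i$. Applying Lemma 4.2 to all the components of $Z^i$, we get
$$u^i\le(L_\kappa^{d+1-i}\cdot Z^i)\le(M^iL_\kappa^{d+1-i}\cdot Y).$$

Finally, $M=L_{\lambda+t\kappa}\otimes A^{a+ct}$. By (4.1.1) the right hand side equals
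$$i\,(a+ct)\,H^n\cdot\big(L_{\lambda+t\kappa}^{i-1}L_\kappa^{d+1-i}\big)_{G/B},$$
which gives the required bound, Q.E.D.

*Remark.* It is important that the jets are taken over $k$. Derivatives along the fibres of $\pi$ do not detect the order at points whose residue field is inseparable over $K$.

## 5. Pseudoeffective weights

**Definition 5.1.** A dominant $\lambda\in X^*(T)_{\mathbb R}$ is *pseudoeffective* if for every $\epsilon>0$ there are a real number $m>0$, a dominant $\lambda'\in X^*(T)$ and an integer $a\geq0$ such that
$$|\lambda'-m\lambda|\le\epsilon m,\qquad a\le\epsilon m,\qquad H^0(Y,L_{\lambda'}\otimes A^a)\ne0.$$

Taking powers and products of sections, one sees that $m$ can be chosen arbitrarily large and that the pseudoeffective weights form a closed convex cone $\mathcal P$.

For a dominant $\lambda\in X^*(T)$ we set $b(\lambda)=a(E(H^0(\lambda)))$. The function $b$ is subadditive by (1.3.1). Since dominant weights are the lattice points of a rational polyhedral cone, it follows that $b(\lambda)=O(|\lambda|)$.

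**Proposition 5.2.** *Let $\lambda\in\mathcal P$. Then for every $\epsilon>0$ there are $m>0$ and a dominant $\lambda'\in X^*(T)$ such that $|\lambda'-m\lambda|\le\epsilon m$ and $b(\lambda')\le\epsilon m$.*

*Proof.* Choose non-zero sections $s_i$ of $L_{\lambda_i}\otimes A^{a_i}$ and numbers $m_i\to\infty$ with $\lambda_i/m_i\to\lambda$ and $a_i=o(m_i)$. By Proposition 4.3 and induction on the codimension, the largest order of $s_i$ on $Y_K$ is $o(m_i)$. So there are powers $q_i$ of $p$ such that $q_i\to\infty$, $q_i=o(m_i)$, and $s_i$ has order less than $q_i$ at every point of $Y_K$.

Choose weights $\mu_i$ at a bounded distance from $\lambda_i/q_i$ such that $\gamma_i=q_i\mu_i-\lambda_i$ is dominant. Then $b(\gamma_i)=O(q_i)$. Set
$$c_i=\left\lceil\frac{a_i+b(\gamma_i)}{q_i}\right\rceil,\qquad M_i=L_{\mu_i}\otimes A^{c_i}.$$
Let $y\in Y_K$. The bundle $L_{\gamma_i}\otimes A^{q_ic_i-a_i}$ has a global section not vanishing at $y$. Multiplying it by $s_i$ we get a section of $M_i^{q_i}$ of order less than $q_i$ at $y$.

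Write $q_i=p^e$ and $N=\dim Y$. Multiplication by this section followed by the trace is a map
$$F^e_*\big(\omega_Y\otimes D^{q_i(N+1)}\big)\to\omega_Y\otimes M_i\otimes D^{N+1}.$$
It is surjective at $y$ by 1.2(1). Its source is globally generated for large $i$. This follows from 1.2(2), applied to a coherent extension of $\omega_Y$ to the closure of $Y$ in the embedding given by $D$. So for large $i$ the target has no base points on $Y_K$.

We have $\omega_Y=L_{-2\rho}\otimes\pi^*\omega_U$, and $\omega_U$ embeds into a power of $A$. Hence $L_{\nu_i}\otimes A^{c_i'}$ has no base points on $Y_K$, where
$$\nu_i=\mu_i+(N+1)\kappa-2\rho,\qquad c_i'=c_i+O(1).$$
If we set $m_i'=m_i/q_i$, then $m_i'\to\infty$, $\nu_i/m_i'\to\lambda$ and $c_i'=o(m_i')$.

The ring $\bigoplus_jH^0(Y_K,L_{j\nu_i})$ is finite over the $K$-subalgebra generated by this base point free system. So for some $j_0$ and all $j\ge j_0$ we have
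$$b(j\nu_i)\le(j-j_0)c_i'+b(j_0\nu_i).$$
It remains to take $\lambda'=j\nu_i$ and $m=jm_i'$, first with $i$ and then with $j$ large, Q.E.D.

The proposition gives no control over the approximating weights. The next lemma allows us to prescribe them. Let $I$ and $J$ be as in 1.3.

**Lemma 5.3.** *Let $\lambda\in\mathcal P$ be positive on the coroots of $I$. Let $\mu_e$ be dominant weights, orthogonal to the coroots of $J$, such that $\mu_e/q\to\lambda$. Then $b(\mu_e)=o(q)$.*

*Proof.* Fix $0<\eta<1$ and take $\epsilon>0$ small compared to $\eta$. Let $m$ and $\lambda'$ be as in Proposition 5.2. Set $j=\lfloor(1-\eta)q/m\rfloor$ and $\gamma=\mu_e-j\lambda'$. Then
$$|\gamma-\eta q\lambda|\le\epsilon q+o(q).$$
So for large $e$ the weight $\gamma$ is positive on the coroots of $I$, and $|\gamma|=O(\eta q)$. Here and below the implied constants do not depend on $\eta$.

Let $q'$ be the least power of $p$ for which $\gamma+2(q'-1)\rho_J$ is dominant. Then $q'=O(\eta q)$ for large $e$, and
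$$b\big(\mu_e+2(q'-1)\rho_J\big)\le j\,b(\lambda')+b\big(\gamma+2(q'-1)\rho_J\big)=O(\eta q).$$
By the Künneth formula on $Z_I\times Z_J$ we have
$$H^0\big(\mu_e+2(q'-1)\rho_J\big)=H^0(\mu_e)\otimes H^0\big(2(q'-1)\rho_J\big).$$
The second factor maps onto the trivial module by (1.3.2). Therefore $b(\mu_e)=O(\eta q)$ for large $e$. As $\eta$ is arbitrary, this proves the lemma, Q.E.D.

Let $\Lambda\subset X^*(G)$ be the group of flat characters. Clearly $\Lambda\subset\mathcal P$, and hence $\Lambda_{\mathbb R}\subset\mathcal P$.

**Lemma 5.4.** $\mathcal P\cap X^*(G)_{\mathbb R}=\Lambda_{\mathbb R}$.

*Proof.* The function $\chi\mapsto\tau(E(\chi))=\lim_j b(j\chi)/j$ on $X^*(G)$ is subadditive and positively homogeneous. So it extends to a Lipschitz function $\tau$ on $X^*(G)_{\mathbb R}$. Let $\chi\in\mathcal P\cap X^*(G)_{\mathbb R}$. Lemma 5.3 with $I=\emptyset$ shows that $\tau(\chi)=0$.

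By Dirichlet's theorem there are integers $m_i\to\infty$ and characters $\chi_i$ with $|\chi_i-m_i\chi|\to0$. Then $\tau(\chi_i)<1$ for large $i$. By Lemma 2.1 the sheaves $E(\chi_i)\otimes\omega_X\otimes A^{n+1}$ correspond to effective divisors, and these all have the same degree.

The Chow variety is of finite type, so such divisors fall into finitely many algebraic equivalence classes. Passing to a subsequence, we get $\chi_i-\chi_1\in\Lambda$ by Lemma 2.3. Thus $\chi=\lim(\chi_i-\chi_1)/m_i$ lies in $\Lambda_{\mathbb R}$, Q.E.D.

**Lemma 5.5.** *If $\lambda\in\mathcal P$, $\alpha$ is a simple root and $0\le t\le\frac12\langle\lambda,\alpha^\vee\rangle$, then $\lambda-t\alpha\in\mathcal P$.*

*Proof.* Take $m$ and $\lambda'$ as in Proposition 5.2. Replacing them by multiples, we can assume that $m$ is large. Set $j=\min(\lfloor2tm\rfloor,\langle\lambda',\alpha^\vee\rangle)$. The bundle $E(H^0(\lambda'))^{\otimes2}\otimes A^{2b(\lambda')}$ is generically generated. So by Lemma 1.4 the bundle $E(H^0(2\lambda'-j\alpha))\otimes A^{2b(\lambda')}$ has a non-zero section. As $\epsilon\to0$ and $m\to\infty$, the weights $(2\lambda'-j\alpha)/2m$ tend to $\lambda-t\alpha$, Q.E.D.

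Let $G_0$ be the subgroup from Proposition 3.4 and let $T_0$ be its maximal torus contained in $T$. A vector in a $G$-module fixed by $T_0$ and $U^+$ is fixed by a Borel subgroup of $G_0$, and hence by $G_0$.

**Theorem 5.6.** *A dominant $\lambda\in X^*(T)_{\mathbb R}$ is pseudoeffective if and only if its restriction to $T_0$ is zero.*

*Proof.* Let $\lambda$ be an integral dominant weight trivial on $T_0$. Then $V=H^0(\lambda)^{G_0}$ contains the highest weight vector, and it is flat. Taking $q$-th powers embeds $V^{(e)}$ into $H^0(q\lambda)$, so $\lambda\in\mathcal P$. The same follows for real weights, since $\mathcal P$ is a closed cone.

Conversely, let $\lambda\in\mathcal P$. Write $\lambda=\chi+\lambda_0$, where $\chi\in X^*(G)_{\mathbb R}$ and $\lambda_0$ lies in the span $\mathbb R\Phi$ of the roots. Consider a point of least norm in $\mathcal P\cap(\chi+\mathbb R\Phi)$. If it were positive on a simple coroot, Lemma 5.5 would give a point of smaller norm. So this point is $\chi$. By Lemma 5.4 we have $\chi\in\Lambda_{\mathbb R}$. In particular, $\chi$ vanishes on $T_0$ and $\lambda_0=\lambda-\chi\in\mathcal P$.

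We can assume that $\lambda_0\neq0$. Let $I$ be the union of those components of the Dynkin diagram on whose coroots $\lambda_0$ is not identically zero. Then $\lambda_0\in\mathbb RI$.

Suppose that a dominant weight is positive on $\alpha^\vee$. Subtracting a small multiple of $\alpha$ keeps it positive on $\alpha^\vee$, makes it positive on the neighbouring simple coroots, and does not change its other values. So by repeated use of Lemma 5.5 we find $\lambda_1\in\mathcal P\cap\mathbb RI$ which is positive on all the coroots of $I$.

By the same lemma, $\mathcal P$ contains $\lambda_1-t\alpha$ for all $\alpha\in I$ and small $t\ge0$. Hence the convex cone $\mathcal P\cap\mathbb RI$ has non-empty interior in $\mathbb RI$. Taking a large multiple of a rational interior point, we find $\mu\in\mathbb ZI$, positive on the coroots of $I$, such that $\mu+2\rho_I\in\mathcal P$.

Apply Lemma 5.3 to $\mu_e=q\mu+2(q-1)\rho_I$. Together with (1.3.2) it gives
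$$a\big((F^e)^*E(H^0(\mu))\big)\le b(\mu_e)=o(q).$$
So $H^0(\mu)$ is flat by Proposition 2.2(1), and $G_0$ acts trivially on it. Every simple factor of $G$ belonging to $I$ acts non-trivially on this module. Therefore the connected normal subgroup $G_0$ is generated by a central torus and some simple factors outside $I$. It follows that $\mathbb RI$ vanishes on $T_0$. Hence so does $\lambda=\chi+\lambda_0$, Q.E.D.

## 6. Pseudoeffective sheaves

**Theorem 6.1.** *Let $G$ be a connected reductive group and $E$ a minimal rational $G$-bundle. Let $G_0$ be as in Proposition 3.4. Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated graded domain with $R_0=k$, on which $G$ acts by graded automorphisms. Then the following conditions are equivalent:*

1. *for every $\epsilon>0$ there are $m>0$ and $0\le a\le\epsilon m$ such that $E(R_m)\otimes A^a$ has a non-zero section,*
2. *$R_m^{G_0}\ne0$ for some $m>0$,*
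3. *$R_m$ contains a non-zero flat submodule for some $m>0$.*

*Proof.* Conditions (2) and (3) are equivalent by Proposition 3.4. If $V\subset R_m$ is a non-zero flat submodule, then the inclusions $V^{(e)}\subset R_{qm}$ give (1).

Assume (1) and let $s$ be a non-zero section of $E(R_m)\otimes A^a$. Let $V\subset R_m$ be the smallest submodule such that $s$ is a section of $E(V)\otimes A^a$. Let $\lambda'$ be a maximal weight of $V$. Then the vectors of weight $\lambda'$ in $V$ are $U^+$-invariant. Moreover, $V$ has a one-dimensional $B$-quotient of weight $\lambda'$, which gives a non-zero $G$-map $V\to H^0(\lambda')$. By the choice of $V$, the image of $s$ in $E(H^0(\lambda'))\otimes A^a$ is non-zero.

The ring $R^{U^+}$ is a finitely generated domain (see [Gr], Theorem 9.4). So the pairs $(\lambda',m)$ for which $R_m^{U^+}$ has a non-zero vector of weight $\lambda'$ form a finitely generated monoid $\Gamma$. The ratios $\lambda'/m$ are bounded. Letting $\epsilon\to0$ and passing to a subsequence, we find $\lambda\in\mathcal P$ such that $(\lambda,1)$ lies in the cone spanned by $\Gamma$.

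By Theorem 5.6 the weight $\lambda$ vanishes on $T_0$. This is a rational linear condition and the cone is rational polyhedral. So $\Gamma$ contains a pair $(\lambda',m)$ with $m>0$ and $\lambda'$ trivial on $T_0$. The corresponding vector of $R_m$ is fixed by $T_0$ and $U^+$, and hence by $G_0$, Q.E.D.

*Proof of Theorem 0.1.* If $W_1\subset S^mW$ is non-zero and flat, then the inclusions $(F^e)^*W_1\subset S^{qm}W$ show that $W$ is pseudoeffective.

Conversely, let $W$ be pseudoeffective and take $e$, $f$, $E'$ and $V$ as in Proposition 3.3. Pulling back sections, we see that $E'(V)=f^*(F^e)^*W$ is pseudoeffective. Apply Theorem 6.1 on $X'$, polarized by a very ample multiple of $f^*H$, to the symmetric algebra of $V$. We get a non-zero flat subbundle of $f^*S^m((F^e)^*W)$ for some $m>0$.

The sum of its Galois conjugates has degree zero, so it is flat by Proposition 2.2(2). It descends to a rational subbundle
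$$W_1\subset S^m((F^e)^*W)\subset S^{qm}W,$$
which is flat by Proposition 2.2(3), Q.E.D.

*Proof of Corollary 0.2.* We keep the above notation and let $G_0\subset G^\circ$ be the subgroup attached to $E'$. Since $G^\circ$ is almost simple, $G_0$ is either trivial or equal to $G^\circ$.

In the first case $E'(V)$ is flat, and so is $W$. In the second case Theorem 6.1 gives a non-zero $G^\circ$-invariant in some $S^mV$ with $m>0$. The product of its translates under $G/G^\circ$ is a non-zero $G$-invariant. It defines a section of a symmetric power of $(F^e)^*W$, and hence of $W$. For $\dim V\geq 2$ the groups $\operatorname{SL}(V)$ and $\operatorname{Sp}(V)$ have no such invariants, Q.E.D.

*Proof of Corollary 0.3.* One implication is clear. Let $W$ be pseudoeffective and let $W_1\subset S^mW$ be a non-zero flat subbundle. The sheaves $(F^e)^*W_1$ form a bounded family and are defined over a fixed finite field. So they are represented by points of finitely many Quot schemes over this field. Hence $(F^e)^*W_1\simeq(F^{e'})^*W_1$ for some $e<e'$.

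By the Lange–Stuhler theorem (see [LS], Satz 1.4), the bundle $(F^e)^*W_1\subset S^{qm}W$ becomes trivial on a connected finite étale Galois covering of a big open subset. Take a non-zero section on this covering. The product of its conjugates in the symmetric algebra descends to a non-zero section of a symmetric power of $W$, Q.E.D.

Finally, we drop the assumption of polystability. Let $W$ be any rational vector bundle. By 1.1(3) and induction on the rank, some $(F^e)^*W$ has a filtration with strongly stable quotients.

**Corollary 6.2.** *Assume that all the quotients of this filtration have non-positive degree, and let $W_0$ be the direct sum of those of degree zero. If $W$ is pseudoeffective, then $S^mW_0$ contains a non-zero flat subsheaf for some $m>0$. If moreover $k=\overline{\mathbb F}_p$, then $H^0(X,S^mW_0)\ne0$ for some $m>0$.*

*Proof.* Let $W_-$ be the direct sum of the remaining quotients. Choose $\delta>0$ such that their slopes are at most $-\delta$, and embed $W_-$ into a sum of copies of $A^l$ for some $l\geq 0$.

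The bundle $(F^e)^*W$ is pseudoeffective. A non-zero section of $S^m((F^e)^*W)\otimes A^a$ gives, for some $j$, a non-zero section of $S^{m-j}W_0\otimes S^jW_-\otimes A^a$. By 1.1(1) we have $j\delta\le aH^n$. Using the embedding of $W_-$, we get a non-zero section of $S^{m-j}W_0\otimes A^{a+lj}$.

If $a/m\to0$, then $j/m\to0$ and $(a+lj)/(m-j)\to0$. So $W_0$ is non-zero and pseudoeffective, and we can apply Theorem 0.1 and Corollary 0.3, Q.E.D.
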